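\documentclass[a4paper,12pt,oneside,reqno]{amsart}
\usepackage[margin=2.9cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\NN}{\mathcal N}
\newcommand{\eee}{\mathrm e}
\newcommand{\one}{\mathbf 1}
\newcommand{\s}{\sigma}
\newcommand{\ve}{\varepsilon}
\newcommand{\limlaw}{\overset{\mathcal D}{\rightarrow}}

\begin{document}

\title[Two-scale fluctuations in $p$-spin SK models]
{A short proof of the two-scale fluctuation theorem for $p$-spin SK models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bovier and Schertzer \cite{BS} proved that, at high temperature, the free
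energy of the $p$-spin Sherrington-Kirkpatrick model follows the sum of the
squared couplings, and that the difference of the two obeys a central limit
theorem (CLT) on a finer scale. We give a short, self-contained proof for all
$p\geq3$ and their full range of temperatures. A one-sided second moment bound
shows that the Hermite expansion of the partition function is asymptotic to
every order, and the Cauchy-Schwarz inequality shows that the relevant terms
are asymptotically Gaussian. Even and odd $p$ are treated together. We also
correct a factor of two in the limiting variances.
\end{abstract}

\maketitle

\section{\bf Introduction}

Fix $p\geq 3$. Let $I_N$ be the collection of $p$-element subsets of
$\{1,\dots,N\}$, let $M\equiv|I_N|=\binom Np$, and let $(J_A)_{A\in I_N}$ be
independent standard Gaussians. The $p$-spin Sherrington-Kirkpatrick (SK)
model has the Hamiltonian $-\sqrt N X_\s$, where
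\begin{equation}
X_\s\equiv M^{-1/2}\sum_{A\in I_N}J_A\s_A,\qquad
\s_A\equiv\prod_{i\in A}\s_i,\qquad \s\in\{-1,+1\}^N.
\end{equation}
We write $\E$ for the expectation over the couplings and $\E_\s$ for the
uniform average over the spins. The \emph{partition function} and (minus) the
\emph{free energy} are
\begin{equation}
Z_N(\beta)\equiv\E_\s\big[\eee^{\beta\sqrt NX_\s}\big],\qquad
F_N(\beta)\equiv\frac1N\ln Z_N(\beta).
\end{equation}
With $\phi(m)\equiv\frac{1-m}2\ln(1-m)+\frac{1+m}2\ln(1+m)$, extended
continuously to $[-1,1]$, set
\begin{equation}\label{betap}
\beta_p^2\equiv\inf_{0<m<1}(1+m^{-p})\phi(m).
\end{equation}

Talagrand \cite{T} showed that $F_N(\beta)\to\beta^2/2$ when $\beta<\beta_p$.
The study of the fluctuations began, for $p=2$, with Aizenman, Lebowitz, and
Ruelle \cite{ALR} and Comets and Neveu \cite{CN}. For $p\geq3$, Bovier,
Kurkova, and L\"owe \cite{BKL} obtained the following CLT on a smaller interval
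of $\beta$, and Bovier and Schertzer \cite{BS} carried it up to $\beta_p$.

\begin{theorem}\label{first}
For $p\geq3$ and $0\leq\beta<\beta_p$, as $N\uparrow\infty$,
\begin{equation}
N^{\frac p2}\Big(F_N(\beta)-\frac{\beta^2}2\Big)\limlaw
\NN\Big(0,\frac{\beta^4p!}2\Big).
\end{equation}
\end{theorem}

These fluctuations are those of the sum of independent variables
\begin{equation}
J_N(\beta)\equiv\frac{\beta^2}{2M}\sum_{A\in I_N}J_A^2 ,
\end{equation}
and the main theorem of \cite{BS} describes what is left when $J_N(\beta)$ is
subtracted. To state it, let $\xi$ be a standard Gaussian and let $h_j$ be the
Hermite polynomials,
\begin{equation}\label{hermite}
\eee^{ax-a^2/2}=\sum_{j\geq0}\frac{a^j}{j!}h_j(x),\qquad
h_j(x)=\sum_{l=0}^{[j/2]}\frac{(-1)^l\,j!}{2^l\,l!\,(j-2l)!}\,x^{j-2l}.
\end{equation}
Put
\begin{equation}
c_3\equiv\E\big[h_p(\xi)^3\big],\qquad
c_4\equiv\E\big[h_p(\xi)^4\big]-3\,p!^2 .
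\end{equation}

\begin{theorem}\label{main}
Let $p\geq3$ and $0\leq\beta<\beta_p$. As $N\uparrow\infty$, the following
holds.
\begin{itemize}
\item[(i)] If $p$ is even,
\begin{equation}
N^{\frac{3p}4-\frac12}\big(F_N(\beta)-J_N(\beta)\big)\limlaw
\NN\Big(0,\frac{\beta^6c_3}{6}\Big).
\end{equation}
\item[(ii)] If $p$ is odd,
\begin{equation}
N^{p-1}\big(F_N(\beta)-J_N(\beta)\big)\limlaw
\NN\Big(-\frac{\beta^4p!}4,\frac{\beta^8c_4}{24}\Big).
\end{equation}
\end{itemize}
\end{theorem}

\begin{remark}
In Theorem 1.2 of the arXiv version of \cite{BS}, the moments
$\E[h_p(\xi)^3]$ and $\E[h_p(\xi)^4]$ carry the prefactors $1/3$ and $1/12$.
These should be $1/6$ and $1/24$. The finite-$N$ variance formulas of
\cite{BS} agree with ours. The extra factor $2$ enters there when a sum over a
lattice of mesh $2/\sqrt N$ is replaced by an integral. Our constants match
those of Dey and Wu \cite{DW}, whose inverse temperature corresponds to our
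$\beta\sqrt{p!}$. In every other respect the statement is that of \cite{BS}.
\end{remark}

The purpose of this paper is to give a simpler proof of Theorem \ref{main}. In
\cite{BS}, the partition function is divided by the random factor
$\eee^{NJ_N(\beta)}$, truncated, and compared with its Taylor polynomial in
$\beta$. This calls for precise asymptotics of first, second, and mixed
moments, whose leading terms are then checked to cancel. The CLT for the
polynomial comes from classifying and counting configurations of
multi-indices. Both the cancellation and the count are carried out once for
each parity of $p$.

We divide by the constant $\E[Z_N(\beta)]$ instead, and expand in Hermite
polynomials of the single variable $X_\s$. Each second moment then involves
only two Gaussians. The cancellations follow from orthogonality, to all orders
at once, and only an \emph{upper} bound on the truncated second moment is
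needed. The term $J_N(\beta)$ appears by itself at order two. For the CLT, one
application of the Cauchy-Schwarz inequality covers all unwanted terms in all
moments. We use neither concentration of measure nor any earlier result on
spin glasses.

The closest work besides \cite{BS} is \cite{DW}. It proves a counterpart of
Theorem \ref{main} by cluster expansion and Stein's method, and allows for
mixtures, weak fields, and non-Gaussian couplings. It is restricted to the
smaller range $\beta^2<\inf_{0<m<1}m^{-p}\phi(m)$, in which no truncation is
required.

The tools that we combine are known. The truncation behind Lemma \ref{trunc}
is Talagrand's \cite{T} and is also used in \cite{BKL,BS}. The polynomials
$W_3,W_4$ below, the identities of Lemma \ref{repr}, and the computation of
the variances through the overlap come from \cite{BS}. The formula for the
norm of a Hermite projection as a truncated exponential is a basic device of
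the low-degree method in statistics, see \cite[Section 2.3]{KWB}. Hermite
expansions of partition functions have recently been used for a CLT in the SYK
model \cite{KNNS}, and by Schmidhuber and Zlokapa \cite{SZ} for approximation
algorithms that reach the static transition of $p$-spin models (see the
account in \cite{W}). That small contractions force a Gaussian limit is the
criterion of Nualart and Peccati \cite{NP}, see also de Jong \cite{dJ}. We
prove the case we need directly.

Section 2 establishes the Hermite expansion and deduces Theorem \ref{first}.
Section 3 derives Theorem \ref{main} from the same expansion. The appendix
records three elementary facts.

\section{\bf Proof of Theorem \ref{first}.}

We write $a\lesssim b$ if $a\leq Cb$, with a constant $C$ that depends neither
on $N$ nor on the spins. We write $Y_N=O_\P(a_N)$ if the sequence $Y_N/a_N$ is
tight. Throughout, $0\leq\beta<\beta_p$ and
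\begin{equation}
\lambda\equiv\beta\sqrt N,\qquad \ve\equiv N^{-(p-2)/4},\qquad
w(x)\equiv\eee^{\lambda x-\lambda^2/2}.
\end{equation}
The normalised partition function and the terms of its Hermite expansion are
\begin{equation}
L_N\equiv\eee^{-\lambda^2/2}Z_N(\beta)=\E_\s[w(X_\s)],\qquad
U_j\equiv\frac{\lambda^j}{j!}\E_\s[h_j(X_\s)].
\end{equation}
Since $\E_\s[X_\s]=0$ and $\E_\s[X_\s^2]=M^{-1}\sum_AJ_A^2$, we have $U_0=1$,
$U_1=0$, and $U_2=N(J_N(\beta)-\beta^2/2)$. In particular,
\begin{equation}\label{difference}
N\big(F_N(\beta)-J_N(\beta)\big)=\ln L_N-U_2 .
\end{equation}
Both theorems rest on the following estimate.

\begin{proposition}\label{expansion}
For every fixed integer $k\geq0$,
\begin{equation}
\E\big[U_k^2\big]\lesssim\ve^{2k}\qquad\text{and}\qquad
\E\Big|L_N-\sum_{j=0}^kU_j\Big|\lesssim\ve^{k+1}.
\end{equation}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{first}]
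With $k=2$, the proposition gives $U_2=O_\P(\ve^2)$ and
$L_N=1+U_2+O_\P(\ve^3)$. Hence \eqref{difference} is $O_\P(\ve^3)$, that is,
$N^{p/2}(F_N(\beta)-J_N(\beta))=O_\P(\ve)$. It remains to apply the classical
CLT to $J_N(\beta)$, which has mean $\beta^2/2$ and variance
$\beta^4/(2M)\sim\beta^4p!/(2N^p)$.
\end{proof}

We prepare the proof of the proposition with two lemmata.

\subsection{The covariance}
For two configurations $\s,\s'$, set
\begin{equation}
R\equiv\frac1N\sum_{i=1}^N\s_i\s_i',\qquad
\rho\equiv\E[X_\s X_{\s'}]=\frac1M\sum_{A\in I_N}\s_A\s'_A,\qquad
u\equiv\lambda^2\rho .
\end{equation}

\begin{lemma}\label{cov}
We have $|\rho-R^p|\lesssim1/N$ and, for every integer $j\geq0$,
\begin{equation}\label{covmom}
\lim_{N\uparrow\infty}\E_{\s,\s'}\big[(N^{p/2}\rho)^j\big]
=\E\big[h_p(\xi)^j\big].
\end{equation}
\end{lemma}

\begin{proof}
Let $e_j$ be the $j$-th elementary symmetric polynomial in the signs
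$\s_i\s_i'$. Multiplying a monomial by one of these signs either adds or
removes a factor, so $e_1e_j=(j+1)e_{j+1}+(N-j+1)e_{j-1}$. In terms of
$s\equiv\sqrt NR$ and $g_j\equiv j!N^{-j/2}e_j$, this reads
\begin{equation}
g_0=1,\qquad g_1=s,\qquad g_{j+1}=sg_j-j\Big(1-\frac{j-1}N\Big)g_{j-1}.
\end{equation}
Compare this with the recursion $h_{j+1}(s)=sh_j(s)-jh_{j-1}(s)$. By
induction, $g_p$ is a monic polynomial in $s$ that contains only the powers
$s^p,s^{p-2},\dots$, and its coefficients converge to those of $h_p$.
Moreover,
\begin{equation}
N^{p/2}\rho=\frac{N^p}{p!M}\,g_p,\qquad \frac{N^p}{p!M}=1+O(1/N).
\end{equation}
The first claim follows because $N^{-p/2}s^{p-2l}=N^{-l}R^{p-2l}$ and
$|R|\leq1$. The second follows because $s$ is a normalised sum of $N$
independent uniform signs, so that its moments converge to those of $\xi$.
\end{proof}

As $u=\beta^2\ve^2N^{p/2}\rho$, the lemma implies that, for every $j$,
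\begin{equation}\label{umom}
\E_{\s,\s'}\big[|u|^j\big]\leq
\big(\E_{\s,\s'}\big[u^{2j}\big]\big)^{1/2}\lesssim\ve^{2j}.
\end{equation}

\subsection{The truncated second moment}
We split $w=w^{\leq}+w^{>}$, where
\begin{equation}
w^\leq(x)\equiv w(x)\one_{\{x\leq\beta_p\sqrt N\}}.
\end{equation}

\begin{lemma}\label{trunc}
With $\delta\equiv(1-\beta/\beta_p)^2\in(0,1]$,
\begin{equation}\label{truncbound}
\E\big[w^\leq(X_\s)w^\leq(X_{\s'})\big]\lesssim\eee^{(1-\delta)N\phi(R)}.
\end{equation}
\end{lemma}

\begin{proof}
If $\rho\leq0$, the left-hand side is at most
$\E[w(X_\s)w(X_{\s'})]=\eee^u\leq1$. Let $\rho>0$ and
$\theta\equiv\beta/(1+\rho)$. As $\theta\leq\beta$, we have for all $x$
\begin{equation}
w^\leq(x)\leq
\exp\big(\theta\sqrt Nx+N(\beta-\theta)\beta_p-N\beta^2/2\big).
\end{equation}
The variance of $X_\s+X_{\s'}$ is $2(1+\rho)$, so the left-hand side of
\eqref{truncbound} is at most
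\begin{equation}
\exp\Big(N\big(\theta^2(1+\rho)+2(\beta-\theta)\beta_p-\beta^2\big)\Big)
=\exp\Big((1-\delta)N\beta_p^2\,\frac{\rho}{1+\rho}\Big).
\end{equation}
The map $x\mapsto x/(1+x)$ is increasing and $1$-Lipschitz on $[0,\infty)$.
Since $\phi$ is even, Lemma \ref{cov} and \eqref{betap} give
\[
\beta_p^2\,\frac\rho{1+\rho}\leq\beta_p^2\,\frac{|R|^p}{1+|R|^p}+O(1/N)
\leq\phi(R)+O(1/N).\qedhere
\]
\end{proof}

\subsection{Proof of Proposition \ref{expansion}}
By \eqref{orth} in Fact I of the appendix, $\E[U_k^2]=\E_{\s,\s'}[u^k]/k!$.
Thus the first bound follows from \eqref{umom}. For the second, let
\begin{equation}
q(x)\equiv\sum_{j=0}^k\frac{\lambda^j}{j!}h_j(x),\qquad
T(u)\equiv\sum_{j=0}^k\frac{u^j}{j!},
\end{equation}
and decompose
\begin{equation}\label{split}
L_N-\sum_{j=0}^kU_j=\E_\s[w^>(X_\s)]+\Xi,\qquad
\Xi\equiv\E_\s\big[w^\leq(X_\s)-q(X_\s)\big].
\end{equation}
Put $c\equiv(\beta_p-\beta)^2/4$. By the shift formula \eqref{shift},
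\begin{equation}\label{tail}
\E[w^>(X_\s)]=\P\big(\xi>(\beta_p-\beta)\sqrt N\big)\leq\eee^{-2cN}.
\end{equation}
This disposes of the first term in \eqref{split}, which is non-negative. It
remains to show that $\E[\Xi^2]\lesssim\ve^{2k+2}$.

The central observation is that, by \eqref{orth},
\begin{equation}\label{cancel}
\E[w(X_\s)q(X_{\s'})]=\E[q(X_\s)q(X_{\s'})]=T(u).
\end{equation}
Truncating $w$ hardly affects this identity. Indeed,
$|q(x)|\lesssim N^{k/2}(1+|x|)^k$, so \eqref{shift}, the Cauchy-Schwarz
inequality, and \eqref{tail} give
\begin{equation}\label{cross}
\big|\E[w^>(X_\s)q(X_{\s'})]\big|
=\Big|\E\big[\one_{\{X_\s>(\beta_p-\beta)\sqrt N\}}\,
q(X_{\s'}+\lambda\rho)\big]\Big|\lesssim N^k\eee^{-cN}.
\end{equation}
Expanding the square and inserting \eqref{cancel} and \eqref{cross}, we obtain
\begin{equation}
\E[\Xi^2]=\E_{\s,\s'}[K]+O\big(N^k\eee^{-cN}\big),\qquad
K\equiv\E\big[w^\leq(X_\s)w^\leq(X_{\s'})\big]-T(u).
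\end{equation}
We bound $K$ from above in two cases.

If $|R|\leq N^{-1/p}$, then $|u|\lesssim1$ by Lemma \ref{cov}. Dropping the
truncation, we get $K\leq\eee^u-T(u)\lesssim|u|^{k+1}$. Hence, by
\eqref{umom},
\begin{equation}
\E_{\s,\s'}\big[K\one_{\{|R|\leq N^{-1/p}\}}\big]\lesssim\ve^{2k+2}.
\end{equation}

If $|R|>N^{-1/p}$, we use Lemma \ref{trunc} and $|T(u)|\lesssim N^k$ to get
$K\lesssim N^k\eee^{(1-\delta)N\phi(R)}$. The overlap $R$ takes $N+1$ values
$m$, each with probability at most $\eee^{-N\phi(m)}$ by Chernoff's bound.
Since $\phi(m)\geq m^2/2$,
\begin{equation}
\E_{\s,\s'}\big[K\one_{\{|R|>N^{-1/p}\}}\big]\lesssim
N^{k+1}\exp\big(-\delta N^{1-2/p}/2\big).
\end{equation}
For $p\geq3$ this decays faster than any power of $N$, and the proposition is
proven. \qed

\section{\bf Proof of Theorem \ref{main}.}

For $k\in\{3,4\}$, define $\chi_k:I_N^k\to\{0,1\}$ by
\begin{equation}
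\chi_k(A_1,\dots,A_k)\equiv
\one_{\{A_1,\dots,A_k\text{ distinct}\}}\,\E_\s[\s_{A_1}\cdots\s_{A_k}].
\end{equation}
This function is symmetric. It equals one exactly when the sets are distinct
and every site lies in an even number of them. For real numbers
$y=(y_A)_{A\in I_N}$, let
\begin{equation}
V_k(y)\equiv\sum_{A_1,\dots,A_k\in I_N}\chi_k(A_1,\dots,A_k)\,
y_{A_1}\cdots y_{A_k}.
\end{equation}
Finally, set $t\equiv N^{p/4}M^{-1/2}$ and $W_k\equiv V_k((tJ_A)_{A\in I_N})$.
Note that
\begin{equation}\label{scales}
\lambda X_\s=\beta\ve\sum_{A\in I_N}tJ_A\s_A,\qquad
t\sim\sqrt{p!}\,N^{-p/4},\qquad t^4M\to p!.
\end{equation}
The theorem is a consequence of two propositions.

\begin{proposition}\label{log}
With the notation above,
\begin{equation}\label{logexp}
N\big(F_N(\beta)-J_N(\beta)\big)=\frac{(\beta\ve)^3}{6}W_3
+\frac{(\beta\ve)^4}{24}\Big(W_4-2t^4\sum_{A\in I_N}J_A^4\Big)+O_\P(\ve^5).
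\end{equation}
\end{proposition}

\begin{proposition}\label{clt}
For all $p\geq3$ and $k\in\{3,4\}$, we have $W_k\limlaw\NN(0,k!\,c_k)$ as
$N\uparrow\infty$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{scales} and the law of large numbers, $2t^4\sum_AJ_A^4\to6\,p!$ in
probability. So the bracket in \eqref{logexp} converges in law to
$\NN(-6\,p!,24c_4)$. If $p$ is even, divide \eqref{logexp} by
$\ve^3=N^{3/2-3p/4}$. Only $\beta^3W_3/6$ survives in the limit, which gives
(i). If $p$ is odd, then $3p$ is odd, so $\chi_3=0$ and $W_3=0$. Dividing by
$\ve^4=N^{2-p}$ gives (ii).
\end{proof}

\subsection{Quenched moments, and proof of Proposition \ref{log}}

\begin{lemma}\label{repr}
For any $y$, the function $Y_\s\equiv\sum_Ay_A\s_A$ satisfies
\begin{equation}
\E_\s[Y_\s^3]=V_3(y),\qquad
\E_\s[Y_\s^4]-3\big(\E_\s[Y_\s^2]\big)^2=V_4(y)-2\sum_Ay_A^4 .
\end{equation}
\end{lemma}

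\begin{proof}
Expand the powers. Tuples of distinct sets give $V_k(y)$. In any other tuple,
two equal sets cancel. For $k=3$ this leaves a single $\s_A$, whose average is
zero. For $k=4$ the average is zero unless the other two sets coincide as
well. The three ways to form two pairs give
$3(\sum_Ay_A^2)^2=3(\E_\s[Y_\s^2])^2$, in which the tuples $(A,A,A,A)$ are
counted three times instead of once.
\end{proof}

\begin{proof}[Proof of Proposition \ref{log}]
By Proposition \ref{expansion}, $L_N=1+U_2+U_3+U_4+O_\P(\ve^5)$ and
$U_j=O_\P(\ve^j)$. Since $\ln(1+x)=x-x^2/2+O(|x|^3)$ near zero,
\begin{equation}\label{taylor}
\ln L_N-U_2=U_3+U_4-\tfrac12U_2^2+O_\P(\ve^5).
\end{equation}
Now $h_2(x)=x^2-1$, $h_3(x)=x^3-3x$, and $h_4(x)=x^4-6x^2+3$, so that
\begin{equation}
U_3=\frac{\lambda^3}6\E_\s[X_\s^3],\qquad
U_4-\tfrac12U_2^2=\frac{\lambda^4}{24}
\Big(\E_\s[X_\s^4]-3\big(\E_\s[X_\s^2]\big)^2\Big).
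\end{equation}
By \eqref{difference}, \eqref{scales}, and Lemma \ref{repr} with $y_A=tJ_A$,
the identity \eqref{taylor} is \eqref{logexp}.
\end{proof}

\subsection{Proof of Proposition \ref{clt}}
Fix $k\in\{3,4\}$ and write $\chi\equiv\chi_k$. Let $\|\cdot\|$ be the
$\ell^2$-norm for the counting measure, so that $\|\chi\|^2$ is the number of
tuples on which $\chi=1$. For $1\leq r\leq k-1$, define the contraction
\begin{equation}
G_r(x,x')\equiv\sum_{z\in I_N^r}\chi(x,z)\chi(x',z),\qquad x,x'\in I_N^{k-r}.
\end{equation}

\begin{lemma}\label{count}
As $N\uparrow\infty$, we have $t^{2k}\|\chi\|^2\to c_k$ and
$t^{2k}\|G_r\|\to0$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{repr} with $y_A=t^2$ for all $A$. Then
$V_k(y)=t^{2k}\|\chi\|^2$, and $Y_\s$ has the same law as $N^{p/2}\rho$. Also,
$\E_\s[Y_\s^2]=t^4M\to p!$ and $\sum_Ay_A^4=t^8M\to0$. The first claim now
follows from \eqref{covmom}. In particular, $\|\chi\|^2\lesssim N^{kp/2}$.

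Let $d_r\equiv\max_{z\in I_N^r}\sum_x\chi(x,z)$ be the largest number of ways
to complete $r$ given sets to a tuple on which $\chi=1$. Then
$G_r\leq d_{k-r}$ pointwise and $\sum_{x,x'}G_r(x,x')\leq d_r\|\chi\|^2$.
Hence
\begin{equation}
\|G_r\|^2\leq d_r\,d_{k-r}\,\|\chi\|^2 .
\end{equation}
Invariance under permutations of the sites gives
$d_1=\|\chi\|^2/M\lesssim N^{kp/2-p}$. Any $k-1$ of the sets determine the
last one, so $d_{k-1}\leq1$. This leaves only the case $k=4$, $r=2$. If
$\chi(A,B,C,D)=1$, then $C\triangle D=A\triangle B$. Thus $D$ is determined by
$A,B,C$, and $C$ meets $A\triangle B$ because $C\setminus D\neq\emptyset$.
Therefore $d_2\leq2pN^{p-1}$.

In all cases $d_rd_{k-r}\lesssim N^{kp/2-2}$. So
$\|G_r\|\lesssim N^{kp/2-1}$, and $t^{2k}\|G_r\|\lesssim1/N$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{clt}]
Fix $n\geq1$, and consider $kn$ positions arranged in $n$ blocks of size $k$.
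By Wick's formula (Fact II),
\begin{equation}\label{wick}
\E[W_k^n]=t^{kn}\sum_\pi S(\pi).
\end{equation}
Here $\pi$ runs over the pairings of the positions. To form $S(\pi)$, attach
one variable in $I_N$ to each pair, evaluate $\chi$ on each block, multiply
the $n$ values, and sum over all variables. If $\pi$ pairs two positions of
the same block, then $S(\pi)=0$, because $\chi$ vanishes when two arguments
agree. The other pairings are of two kinds.

The first kind joins all positions of each block to a single other block.
There are $(n-1)!!\,k!^{n/2}$ such pairings if $n$ is even, and none if $n$ is
odd. Each has $S(\pi)=\|\chi\|^n$. By Lemma \ref{count}, their total
contribution to \eqref{wick} converges to the $n$-th moment of
$\NN(0,k!\,c_k)$.

In a pairing of the second kind, some two blocks are joined by exactly $r$
pairs, where $1\leq r\leq k-1$. Summing over these $r$ variables merges the
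two factors $\chi$ into one factor $G_r$. Every remaining variable occurs in
exactly two of the resulting $n-1$ factors. By Fact III and Lemma \ref{count},
\begin{equation}
0\leq t^{kn}S(\pi)\leq t^{2k}\|G_r\|\,\big(t^k\|\chi\|\big)^{n-2}\to0 .
\end{equation}
The number of pairings does not depend on $N$. So all moments of $W_k$
converge to those of $\NN(0,k!\,c_k)$, which implies convergence in law.
\end{proof}

The proof of Theorem \ref{main} is now complete.

\section{\bf Appendix}

The following standard facts were used above.

\medskip
\noindent{\bf Fact I.} {\it Let $X,X'$ be jointly Gaussian with mean zero,
variance one, and covariance $\rho$. For real $a$ and measurable $g$ of at
most exponential growth,
\begin{equation}\label{shift}
\E\big[\eee^{aX-a^2/2}g(X,X')\big]=\E\big[g(X+a,X'+a\rho)\big].
\end{equation}
Moreover,
\begin{equation}\label{orth}
\E\big[\eee^{aX-a^2/2}h_j(X')\big]=(a\rho)^j,\qquad
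\E\big[h_i(X)h_j(X')\big]=\one_{\{i=j\}}\,j!\,\rho^j .
\end{equation}}

For \eqref{shift}, write $X'=\rho X+\sqrt{1-\rho^2}\,\xi$ with $\xi$
independent of $X$, and complete the square. As a special case,
$\E[\eee^{aX-a^2/2}\eee^{bX'-b^2/2}]=\eee^{ab\rho}$. By \eqref{hermite},
differentiating this $j$ times at $b=0$, and then $i$ times at $a=0$, gives
\eqref{orth}.

\medskip
\noindent{\bf Fact II} (Wick's formula, \cite[Theorem 1.28]{J}){\bf .}
{\it If $(\xi_1,\dots,\xi_m)$ is a centred Gaussian vector, then
\begin{equation}
\E[\xi_1\cdots\xi_m]=\sum_\pi\prod_{\{i,j\}\in\pi}\E[\xi_i\xi_j],
\end{equation}
where $\pi$ runs over the partitions of $\{1,\dots,m\}$ into pairs.}

\medskip
\noindent{\bf Fact III.} {\it Consider finitely many variables, each ranging
over a finite set, and non-negative functions $f_1,\dots,f_m$ of subsets of
them. Suppose that each variable is an argument of exactly two of the
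functions. Then, summing over all variables,
\begin{equation}
\sum f_1\cdots f_m\leq\|f_1\|\cdots\|f_m\|,
\end{equation}
where $\|f_i\|$ is the $\ell^2$-norm of $f_i$ in its own arguments.}

\smallskip
This is a special case of Finner's inequality \cite{F}. To prove it, apply the
Cauchy-Schwarz inequality to the sum over one variable. The two functions that
contain this variable are replaced by their $\ell^2$-norms in it. This removes
the variable and preserves both the hypothesis and the right-hand side. Repeat
until no variable is left.

\end{document}
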